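# The stable category of preordered sets, by collapsing the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facchini and Finocchiaro proved that equivalence relations and partial orders form a pretorsion theory in the category of preordered sets. They also constructed a pointed "stable" quotient category and classified its short exact sequences. We give a short, self-contained proof of these results. The new observation is that two monotone maps are stably equal exactly when they induce the same map on the pointed set $\rho/\Delta$, the preorder with its diagonal collapsed to a point.

## 1. The theorem

Let $\mathbf P$ be the category of non-empty preordered sets and monotone maps. An *edge* of $(A,\rho)$ is a pair $(a,b)\in\rho$. It is *proper* if $a\ne b$. Let $A^*$ be the possibly empty set of ends of proper edges, with the induced preorder.

We recall the definitions of [1].

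- **Equiv** and **ParOrd** are the classes of symmetric and of antisymmetric objects. Their intersection consists of the *discrete* objects $(A,=)$. A morphism is *trivial* if it factors through a discrete object.
- A *prekernel* of $f$ is a morphism $k$ such that $fk$ is trivial and every $h$ with $fh$ trivial factors uniquely through $k$. *Precokernels* are dual. By their universal properties, both are unique up to isomorphism.
- A sequence $X\xrightarrow{m}B\xrightarrow{p}C$ is *short preexact* if $m$ is a prekernel of $p$ and $p$ is a precokernel of $m$. *Short exact* sequences in a pointed category are defined in the same way, using kernels and cokernels.
- A possibly empty subset $U\subseteq A$ is *clopen* if every edge has both ends or neither end in $U$. For morphisms $f,g\colon A\to B$, write $f\,R\,g$ if there is a clopen $U$ such that $f$ and $g$ are trivial on $U$ and agree outside $U$.

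Write $\langle\tau\rangle$ for the equivalence relation generated by a relation $\tau$. For a function $w$, write $a\sim_w b$ if $wa=wb$.

If $\theta$ is an equivalence relation on an object $(B,\sigma)$, give $B/\theta$ the smallest preorder making the projection $q_\theta$ monotone. This is the preorder written $\sigma\vee\theta$ in [1], since preorders on $B/\theta$ correspond to preorders on $B$ containing $\theta$. We obtain a sequence

$$(B,\sigma\cap\theta)\xrightarrow{\ k_\theta\ }(B,\sigma)\xrightarrow{\ q_\theta\ }B/\theta, \tag{$S_\theta$}$$

where $k_\theta$ is the identity on elements. Call $\theta$ *admissible* if $\theta=\langle\sigma\cap\theta\rangle$.

The main result of [1] is spread over several propositions, which we collect in one statement.

**Theorem.**

1. *Every morphism $f\colon(A,\rho)\to(B,\sigma)$ has a prekernel, the identity map $(A,\rho\cap{\sim_f})\to(A,\rho)$. It has a precokernel, the projection $q_\theta$ with $\theta=\langle(f\times f)(\rho)\rangle$.*
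2. *$(\mathbf{Equiv},\mathbf{ParOrd})$ is a pretorsion theory. That is, every morphism from a symmetric object to an antisymmetric one is trivial, and every object $B$ lies in a short preexact sequence $T\to B\to F$ with $T$ symmetric and $F$ antisymmetric.*
3. *$R$ is a congruence, and the stable category $\mathbf S=\mathbf P/R$ is pointed. Its zero objects are exactly the discrete objects. If $\Sigma\colon\mathbf P\to\mathbf S$ is the quotient functor, then $\Sigma f=0$ if and only if $f$ is trivial.*
4. *$\Sigma$ sends prekernels to kernels and precokernels to cokernels. Hence $\mathbf S$ has all kernels and cokernels, and $\Sigma$ sends short preexact sequences to short exact sequences.*
5. *For admissible $\theta$, the sequence $S_\theta$ is short preexact. Up to an isomorphism that is the identity on the middle term, every short preexact sequence in $\mathbf P$ is $S_\theta$, and every short exact sequence in $\mathbf S$ is $\Sigma S_\theta$, for exactly one admissible $\theta$. A monotone identity map $(B,\tau)\to(B,\sigma)$ is a prekernel if and only if $\tau=\sigma\cap\langle\tau\rangle$, and it is then a prekernel of $q_{\langle\tau\rangle}$.*
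6. *$\Sigma$ preserves coproducts. Objects $A$ and $B$ are isomorphic in $\mathbf S$ if and only if the preordered sets $A^*$ and $B^*$ are isomorphic.*

In [1], the last criterion is phrased as isomorphism after deleting discrete clopen subsets. The two forms are equivalent: such subsets of $A$ are exactly the subsets of $A\setminus A^*$, and deleting one does not change $A^*$.

## 2. Previous work and what is new

The theorem is due to Facchini and Finocchiaro [1], apart from the uniqueness of $\theta$, which is not stated there. Facchini, Finocchiaro and Gran [2] extended part 2 to internal preorders in an exact category.

Borceux, Campanini and Gran gave a second construction of the stable category, as a quotient of a category of partial morphisms. They proved preservation of short exact sequences over a wide class of pretoposes [3, Theorem 7.14], established a universal property [4], and extended the construction to lextensive categories [5]. Borceux and Clementino [6] replaced complemented subobjects by general coherent systems of subobjects.

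Parts 1 and 2 are elementary, and our arguments for them are the standard ones in compressed form. The work lies in the stable category, which [1, 3–6] handle by decomposing objects into subobjects and following these through unions, images and inverse images.

**What is new is the Lemma of Section 3 and the resulting proof of parts 3–6.** The Lemma gives two descriptions of $R$ that involve no choice of a subset. After its proof, clopen sets never appear again. The table shows what is saved. Numbers refer to the February 2019 arXiv version of [1].

| Step | Proof in [1] | Proof here |
|---|---|---|
| $R$ is a congruence | Case analysis on unions and preimages of clopen sets (2.8) | $R$ is equality under a functor |
| Precokernels become cokernels | Nested inductions on zigzags, to show that images of clopen sets are clopen (2.22–2.23) | One use of the defining property of a quotient |
| Stable isomorphism | Five steps through minimal objects (2.10) | Read off from the functor |
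| Classification of sequences | Two separate verifications of universal properties (2.27, 3.1) | One formal argument for both categories |

We also need neither the category of partial morphisms nor the congruence diagrams of [3–5]. Those papers treat more general categories, and we do not reprove their generalizations. Our Lemma takes the complement of an equalizer, which need not exist in a pretopos.

Two analogies deserve credit. Michel [7] describes the stable category of preordered groups by the positive cone functor, whose role resembles that of our functor $E$. Condition (c) of the Lemma imitates the classical stable module category, in which two maps are identified when their difference factors through a projective.

## 3. Collapsing the diagonal

Call a function $w$ from a preordered set to a set *trivial* if $wa=wb$ for every edge $(a,b)$. Equivalently, $w$ is monotone when its target is made discrete. For a morphism $f\colon A\to B$, this agrees with the earlier definition. Indeed, if $f$ collapses every edge, it factors through $(B,=)$. Conversely, a morphism into a discrete object collapses every edge.

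For a non-empty set $Y$, let $D(Y)$ be $Y\times Y$ with its diagonal collapsed to a single point $0$. Write $[x,y]$ for the class of $(x,y)$. This symbol obeys the same exchange law as subtraction:

$$[x,y]=[z,t]\iff[x,z]=[y,t]. \tag{X}$$

Both sides say that $(x=z\text{ and }y=t)$ or $(x=y\text{ and }z=t)$.

Define a functor $E$ from $\mathbf P$ to pointed sets by

$$E(A,\rho)=\{[a,b]:(a,b)\in\rho\}\subseteq D(A),\qquad (Ef)[a,b]=[fa,fb].$$

Thus $EA$ consists of $0$ and the proper edges of $A$, and $Ef=0$ exactly when $f$ is trivial. For morphisms $f,g\colon A\to B$, define their *difference* to be the function

$$[f,g]\colon A\to D(B),\qquad a\mapsto[fa,ga].$$

**Lemma.** *For morphisms $f,g\colon A\to B$, the following are equivalent:*

- (a) $f\,R\,g$;
- (b) $Ef=Eg$;
- (c) *the function $[f,g]$ is trivial.*

*Proof.* (b)⇔(c). For each edge $(a,b)$, (X) gives
$$[fa,fb]=[ga,gb]\iff[fa,ga]=[fb,gb].$$

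(a)⇒(c). Let $U$ witness $f\,R\,g$. An edge in $U$ is collapsed by both $f$ and $g$, hence by $[f,g]$. Every other edge lies outside $U$, where $[f,g]=0$.

(c)⇒(a). Put $U=\{a:[fa,ga]\ne0\}$. This set is clopen by (c), and $f=g$ outside it. For an edge $(a,b)$ in $U$ we have $[fa,ga]=[fb,gb]\ne0$, so $fa=fb$ and $ga=gb$. ∎

## 4. Proof of the theorem

We use one property of the quotient preorder:

> **(Q)** A function $u$ from $B/\theta$ to a preordered set is monotone whenever $uq_\theta$ is.

Indeed, the relation "$ux\le uy$" is then a preorder on $B/\theta$ making $q_\theta$ monotone, so it contains the smallest such preorder.

**Part 1.** For a morphism $h\colon X\to A$, the composite $fh$ is trivial if and only if $h$ sends every edge into $\rho\cap{\sim_f}$. This says that $h$ factors, necessarily uniquely, through the identity map $(A,\rho\cap{\sim_f})\to(A,\rho)$.

For a morphism $h\colon B\to C$, the composite $hf$ is trivial if and only if $(f\times f)(\rho)\subseteq{\sim_h}$, that is, $\theta\subseteq{\sim_h}$. This holds if and only if $h=uq_\theta$ for some function $u$. Such a $u$ is unique, and it is monotone by (Q).

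**Part 2.** Let $f$ go from a symmetric object to an antisymmetric one. Each edge $(a,b)$ gives $fa\le fb\le fa$, so $f$ is trivial.

Given $(B,\sigma)$, let $\theta$ be the equivalence relation $\sigma\cap\sigma^{\mathrm{op}}$. By transitivity, $\sigma$ descends to $B/\theta$, where it is antisymmetric and is the quotient preorder. Since $\sigma\cap\theta=\theta$, the first term of $S_\theta$ is symmetric, and part 1 shows that $S_\theta$ is short preexact.

**Part 3.** By the Lemma, $R$ is the relation of having the same image under the functor $E$. So $R$ is a congruence, and $E$ induces a faithful functor on $\mathbf S$, which we also denote by $E$.

All hom-sets are non-empty, because constant maps are monotone. If $Z$ is discrete, then $EZ=\{0\}$. By faithfulness, $\mathbf S$ therefore has exactly one morphism $Z\to A$ and exactly one morphism $A\to Z$ for each $A$. So $Z$ is a zero object.

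Zero morphisms are thus represented by constant maps. Hence $\Sigma f=0$ if and only if $Ef=0$, that is, if and only if $f$ is trivial. Taking $f$ to be an identity shows that every zero object is discrete.

**Part 4.** It suffices to treat the prekernel $k$ and precokernel $q$ of $f$ given in part 1. Every morphism of $\mathbf S$ has the form $\Sigma h$, and it is zero exactly when $h$ is trivial. So $\Sigma f\,\Sigma k=0$ and $\Sigma q\,\Sigma f=0$, and the required factorizations exist in $\mathbf S$ because they exist in $\mathbf P$. For uniqueness, we show that $\Sigma k$ is monic and $\Sigma q$ is epic.

The map $Ek$ is an inclusion and $E$ is faithful on $\mathbf S$, so $\Sigma k$ is monic.

Suppose that $\Sigma(uq)=\Sigma(vq)$ for morphisms $u,v\colon B/\theta\to C$. By the Lemma, the function
$$[u,v]\circ q=[uq,vq]$$
is trivial. Applying (Q) with the discrete target $D(C)$ shows that $[u,v]$ is trivial. By the Lemma again, $\Sigma u=\Sigma v$.

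**Part 5.** By part 1, $k_\theta$ is a prekernel of $q_\theta$, and $q_{\langle\sigma\cap\theta\rangle}$ is a precokernel of $k_\theta$. So $S_\theta$ is short preexact when $\theta$ is admissible.

For any morphism $g$ with domain $(B,\sigma)$, put $\tau=\sigma\cap{\sim_g}$ and $\theta=\langle\tau\rangle$. Intersecting the inclusions $\tau\subseteq\theta\subseteq{\sim_g}$ with $\sigma$ gives

$$\sigma\cap\theta=\tau. \tag{$*$}$$

Thus $\theta$ is admissible, and $k_\theta$ is a prekernel of $g$.

If $(m,g)$ is short preexact, uniqueness of prekernels gives $m=k_\theta i$ with $i$ invertible. Then $m$ and $k_\theta$ have the same precokernels, so $q_\theta=jg$ with $j$ invertible. The triple $(i,1_B,j)$ is the required isomorphism. If $(\Sigma m,\Sigma g)$ is short exact, part 4 lets us repeat this argument with $\Sigma k_\theta$ and $\Sigma q_\theta$, using kernels and cokernels.

In either category, an isomorphism with $S_\theta$ or $\Sigma S_\theta$ that is the identity on $B$ forces the image of $Em$ to be $E(B,\sigma\cap\theta)$. This determines $\sigma\cap\theta$, and hence the admissible relation $\theta=\langle\sigma\cap\theta\rangle$.

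Finally, if an identity map $(B,\tau)\to(B,\sigma)$ is a prekernel of some $g$, then $\tau=\sigma\cap{\sim_g}$ by part 1 and uniqueness of prekernels. So $(*)$ gives $\tau=\sigma\cap\langle\tau\rangle$. Conversely, this equation makes the map a prekernel of $q_{\langle\tau\rangle}$, by part 1.

**Part 6.** Coproducts in $\mathbf P$ are disjoint unions of non-empty families. Given morphisms $A_i\to C$ in $\mathbf S$, choose representatives and combine them into $f\colon\coprod A_i\to C$. Every edge lies in one summand, so the given morphisms determine $Ef$, and hence $\Sigma f$. Thus $\Sigma$ preserves coproducts.

Suppose that $f\colon A\to B$ and $g\colon B\to A$ become inverse in $\mathbf S$. For every proper edge $(a,b)$ of $A$ we have $[gfa,gfb]=[a,b]\ne0$. Hence $(fa,fb)$ is proper, and $gf$ fixes $a$ and $b$. By symmetry, $f$ and $g$ restrict to inverse isomorphisms between $A^*$ and $B^*$.

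Conversely, extend such inverse isomorphisms arbitrarily to functions $f\colon A\to B$ and $g\colon B\to A$, which is possible because $A$ and $B$ are non-empty. All proper edges lie in $A^*$ and $B^*$. So $f$ and $g$ are monotone, and $Ef$ and $Eg$ are inverse. By faithfulness, $\Sigma f$ and $\Sigma g$ are inverse. ∎

## 5. A by-product

The Lemma also identifies the monomorphisms and epimorphisms of the stable category.

**Corollary.** *The two-element chain represents the underlying set of $E$ on $\mathbf S$, and is therefore a generator of $\mathbf S$. For a morphism $f\colon(A,\rho)\to(B,\sigma)$:*

- *$\Sigma f$ is monic if and only if $Ef$ is injective;*
- *$\Sigma f$ is epic if and only if its cokernel is zero, which holds if and only if $\sigma\subseteq\langle(f\times f)(\rho)\rangle$.*

*Proof.* A morphism $h$ from the chain $\{s<t\}$ to $A$ is the same thing as an edge of $A$. By the Lemma, $\Sigma h\mapsto[hs,ht]$ is a bijection onto $EA$, and it is natural in $A$. Representable functors preserve monomorphisms and faithful functors reflect them, which gives the first criterion.

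Put $\theta=\langle(f\times f)(\rho)\rangle$. If $\Sigma f$ is epic, its cokernel $\Sigma q_\theta$ is zero. By part 3, $\Sigma q_\theta=0$ is equivalent to $\sigma\subseteq\theta$. Conversely, suppose that $\sigma\subseteq\theta$ and $\Sigma(uf)=\Sigma(vf)$. Then $[u,v]\circ f$ is trivial, so $\sigma\subseteq\theta\subseteq{\sim_{[u,v]}}$. Hence $[u,v]$ is trivial, and $\Sigma u=\Sigma v$. ∎
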